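\documentclass{proc-l}

\usepackage{amsmath,amssymb,amsfonts}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}

\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\BMOA}{\mathrm{BMOA}}
\newcommand{\Bl}{\mathcal B}
\newcommand{\dm}{\,dm}
\newcommand{\dA}{\,dA}
\newcommand{\dl}{\,d\lambda}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\DeclareMathOperator{\capa}{cap}

\title[Composition Operators Bounded Below on BMOA]
{Composition Operators Bounded Below on \(\BMOA\)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which analytic self-maps of the unit disk induce composition
operators with closed range on \(\BMOA\). The answer is given both by
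harmonic measure on the Riemann surface of the symbol and by averages of
Nevanlinna counting functions. For nonconstant symbols, closed range is
also equivalent to left invertibility. For univalent symbols it holds
exactly when the omitted set lies within a bounded hyperbolic distance of
an interpolating sequence. As a consequence, neither a lower bound on the
disk automorphisms nor closed range on the Bloch space implies closed
range on \(\BMOA\).
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

Write \(\D\) for the open unit disk, \(\T\) for its boundary, \(dm\) for
normalized arc length and \(dA\) for planar area. Throughout,
\(\varphi:\D\to\D\) is analytic and nonconstant, and
\(C_\varphi f=f\circ\varphi\). For \(a\in\D\) and \(0<p<\infty\), put
\[
 \sigma_a(z)=\frac{a-z}{1-\overline az},\qquad
 B_p(f)=\sup_{a\in\D}\norm{f\circ\sigma_a-f(a)}_{H^p}.
\]
The quantities \(B_p\) are mutually equivalent, and \(\BMOA\) is the space
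of analytic functions for which they are finite. We abbreviate
\(\norm f_*=B_2(f)\) and use the norm \(|f(0)|+\norm f_*\). The Bloch space
\(\Bl\) is defined by the seminorm
\(\norm f_{\Bl}=\sup_z(1-|z|^2)|f'(z)|\le\norm f_*\).

The operator \(C_\varphi\) is bounded and injective on \(\BMOA\), so one
can ask when it is an isometric embedding and when it is an isomorphic
one. The first question is settled. Let
\[
 G(z,w)=\log\frac1{|\sigma_w(z)|},\qquad
 N_\varphi(z,a)=\sum_{\varphi(u)=z}G(u,a)
\]
be the Green function and the Nevanlinna counting function, with
multiplicities, and let
\(H_\varphi(z,a)=G(z,\varphi(a))-N_\varphi(z,a)\ge0\).
Laitila \cite{Laitila} described the isometries for \(p=2\). After work of
Pouliasis for \(1\le p<2\) and of Chen and Wulan for \(1\le p\le4\), the
remaining exponents were treated by Lin \cite{Lin}, where these references
can be found.

\begin{theoremA}\cite[Theorems 1.1 and 1.2]{Lin}
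Suppose that \(\varphi(0)=0\) and \(0<p<\infty\). Then \(C_\varphi\)
preserves \(|f(0)|+B_p(f)\) if and only if each \(w\in\D\) is the limit of
a sequence \(\varphi(a_n)\) for which \(H_\varphi(\cdot,a_n)\to0\) almost
everywhere. When \(p\le4\), this is also equivalent to
\(B_p(\sigma_w\circ\varphi)=1\) for all \(w\in\D\).
\end{theoremA}

This paper answers the second question. It asks when \(C_\varphi\) has
closed range, that is, when
\[
 \kappa(\varphi):=
 \inf\{\norm{f\circ\varphi}_*:\ f\in\BMOA,\ \norm f_*=1\}
\]
is positive. On \(H^2\), closed range was characterized by Cima, Thomson
and Wogen \cite{CTW} through the boundary values of \(\varphi\), and by
Zorboska \cite{Zorboska} through \(N_\varphi(\cdot,0)\) and Luecking's
reverse Carleson inequality \cite{Luecking}; see also \cite{LLQR}. For the
Bloch space, see \cite{GZZ,AGT}. On \(\BMOA\) the problem was studied by
Yoneda \cite{Yoneda}, and by Erdem and Tjani \cite{Erdem,ET}, who work with
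reverse Carleson conditions and sampling sets. The Fredholm case, in which
\(\varphi\) must be an automorphism, is discussed in \cite{Zhu}.

Theorem~A suggests the condition
\begin{equation}\label{eq:mobius-test}
 \inf_{w\in\D}\norm{\sigma_w\circ\varphi}_*>0.
\end{equation}
We shall see that it is not sufficient. The oscillation of \(\sigma_w\) is
concentrated at one scale, whereas the norm of a general function may be
spread thinly over arbitrarily many scales. A single base point \(a\) may
detect only a few of them. What matters is how often the base point has to
be changed on the way to the boundary, and we introduce an index that
counts these changes.

Let
\[
 d(z,w)=\log\frac{1+|\sigma_w(z)|}{1-|\sigma_w(z)|},\qquad
 d\lambda(z)=\frac{dA(z)}{(1-|z|^2)^2},
\]
and \(D(w,R)=\{z:d(z,w)<R\}\). For an open set \(U\subset\D\), let
\(\omega(a,U)\) be the probability that Brownian motion started at \(a\)
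enters \(U\) before reaching \(\T\). Equivalently, \(\omega(\cdot,U)\) is
the least nonnegative superharmonic function on \(\D\) that is at least
\(1\) on \(U\); see \cite{Doob}. For an open set \(E\subset\D\), define
\begin{equation}\label{eq:step}
 \widehat E=E\cup
 \bigl\{\varphi(a):\omega(a,\varphi^{-1}(E))>\tfrac12\bigr\},
 \qquad
 \mathcal S_\varphi E=\bigcup_{w\in\widehat E}D(w,1).
\end{equation}
Thus one may move a hyperbolic distance less than \(1\), choose any sheet
of the Riemann surface of \(\varphi\), and try to reach \(E\) by Brownian
motion on that surface. The \emph{escape index} \(n(\varphi)\) is the least
\(n\ge1\) such that
\[
 \mathcal S_\varphi^{\,n}\{r<|z|<1\}=\D
 \qquad\text{for every }r\in(0,1),
\]
and \(n(\varphi)=\infty\) if there is no such \(n\). For example, inner
functions have index \(1\).

\begin{theorem}\label{thm:main}
For a nonconstant analytic self-map \(\varphi\) of \(\D\), the following
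are equivalent.
\begin{enumerate}[(i)]
\item \(C_\varphi\) has closed range on \(\BMOA\).

\item There is \(c>0\) such that \(\norm{f\circ\varphi}_*\ge c\norm f_*\)
for all polynomials \(f\).

\item \(n(\varphi)<\infty\).

\item There is \(M\ge1\) such that, for every \(w\in\D\) and \(r\in(0,1)\),
some finite list \(a_1,\dots,a_k\in\D\) satisfies
\[
 \int_{|z|<r}
 \Bigl(G(z,w)-\frac Mk\sum_{j=1}^kN_\varphi(z,a_j)\Bigr)_+\dl(z)\le M.
\]

\item There is a bounded linear operator \(\Lambda\) on \(\BMOA\) with
\(\Lambda C_\varphi=\mathrm{Id}\).
\end{enumerate}
When these conditions hold,
\begin{equation}\label{eq:quantitative}
 c(n(\varphi))\le\kappa(\varphi)\le\frac{C}{\sqrt{n(\varphi)}},
\end{equation}
where \(C\) is absolute and \(c(n)>0\) depends only on \(n\).
\end{theorem}

Note that \(\int_\D G(\cdot,w)\dl=\infty\). Condition (iv) is the
isomorphic counterpart of Theorem~A: for an isometry, the integral can be
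made arbitrarily small with \(M=k=1\). By (v), a closed range is always
complemented, and this applies in particular to all the isometries in
Theorem~A. The index takes arbitrarily large finite values, and the upper
bound in \eqref{eq:quantitative} has the optimal order
(Proposition~\ref{prop:sharp}).

For covering maps the criterion can be read off from the omitted set. If
\(J\subset\T\) is a half-open dyadic arc, with \(J=\T\) allowed, write
\(|J|=m(J)\) and
\[
 T_J=\{r\zeta:\ \zeta\in J,\ 1-|J|\le r<1-|J|/2\}.
\]
Let \(\capa\) denote capacity with respect to the kernel \(G\).

\begin{theorem}\label{thm:geometric}
Let \(K=\D\setminus\varphi(\D)\).
\begin{enumerate}[(i)]
\item If \(C_\varphi\) has closed range on \(\BMOA\), then
\begin{equation}\label{eq:packing}
 \Gamma(K):=\sup_I\frac1{|I|}\sum_{J\subset I}
 \capa(K\cap\overline{T_J})\,|J|<\infty,
\end{equation}
where \(I\) and \(J\) run over dyadic arcs.

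\item If \(\varphi\) is a covering map onto its image, then
\eqref{eq:packing} is also sufficient.

\item If \(\varphi\) is univalent, then \(C_\varphi\) has closed range on
\(\BMOA\) if and only if \(K\) lies within a bounded hyperbolic distance
of an interpolating sequence for \(H^\infty\).
\end{enumerate}
\end{theorem}

Local capacities of omitted sets entered the theory of \(\BMOA\) in the
work of Hayman and Pommerenke \cite{HP} and Stegenga \cite{Stegenga}, where
a thick complement gives an upper bound for the norm. The same mechanism
underlies the upper bound in the next result; see \cite{CRU} for other maps
that pull \(\Bl\) back into \(\BMOA\).

\begin{corollary}\label{cor:example}
There is a univalent self-map \(\varphi\), with \(\varphi(0)=0\) and
starlike image, such that
\[
 \norm{f\circ\varphi}_*\asymp\norm{f\circ\varphi}_{\Bl}
 \asymp\norm f_{\Bl}\qquad(f\in\Bl).
\]
It satisfies \eqref{eq:mobius-test}, and \(C_\varphi\) has closed range on
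\(\Bl\) but not on \(\BMOA\).
\end{corollary}

As we recall it, \cite{Erdem} asserts that closed range on \(\Bl\) implies
closed range on \(\BMOA\). We have not been able to check the wording, and
nothing below depends on that work. Corollary~\ref{cor:example} shows that
this implication is false.

\section{Preliminaries}\label{sec:preliminaries}

Constants implicit in \(\lesssim\) and \(\asymp\) are absolute unless stated
otherwise. Put
\[
 \delta(z)=1-|z|^2,\qquad
 [z,w]=\frac{\delta(z)\delta(w)}{|1-\overline wz|^2},\qquad
 P_z(\zeta)=\frac{\delta(z)}{|\zeta-z|^2}.
\]
Then \(e^{-d(z,w)}\le[z,w]\le4e^{-d(z,w)}\) and \([z,w]\le2G(z,w)\), while
\(G(z,w)\lesssim[z,w]\) for \(d(z,w)\ge1\). Set
\(A(f,a)=\norm{f\circ\sigma_a-f(a)}_{H^2}^2\). The Littlewood--Paley
identity and the change of variables formula read
\begin{gather}
 A(f,a)=\frac2\pi\int_\D|f'|^2G(\cdot,a)\dA,\label{eq:LP}\\
 \int_{\varphi^{-1}(X)}|(f\circ\varphi)'|^2G(\cdot,a)\dA
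 =\int_X|f'|^2N_\varphi(\cdot,a)\dA\label{eq:change}
\end{gather}
for Borel sets \(X\subset\D\). Since \(H_\varphi\ge0\), they give
\(A(f\circ\varphi,a)\le A(f,\varphi(a))\) and
\(\norm{f\circ\varphi}_*\le\norm f_*\). For fixed \(z\), the function
\(H_\varphi(z,\cdot)\) extends harmonically to \(\D\), because it equals
\(-\log|(\sigma_z\circ\varphi)/B|\), where \(B\) is the Blaschke factor of
\(\sigma_z\circ\varphi\).

The letters \(I,J\) always denote dyadic arcs. Let
\(z_J=(1-|J|)\zeta_J\), where \(\zeta_J\) is the midpoint of \(J\), so that
\(z_\T=0\). The cells \(T_J\) partition \(\D\) and satisfy
\(\lambda(T_J)\asymp1\) and \(\overline{T_J}\subset D(z_J,R_0)\) for an
absolute \(R_0\). The points \(z_J\) are hyperbolically separated, so the
discs \(D(z_J,R)\) have bounded overlap for each fixed \(R\). With
\(Q_I=\bigcup_{J\subset I}T_J\), we have the standard estimates
\begin{align}
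 |1-\overline{z_J}z|&\asymp|J|+|\zeta-z|
 &&(\zeta\in J,\ z\in\D),\label{eq:kernel}\\
 G(z,z_I)&\ge c_R|J|/|I|
 &&(J\subset I,\ z\in D(z_J,R)),\label{eq:green-below}\\
 \int_IP_z\dm&\gtrsim1&&(z\in Q_I).\label{eq:poisson}
\end{align}
We refer to \cite{Garnett} for Carleson's embedding and interpolation
theorems and for Fefferman's theorem \((H^1)^*=\BMOA\).

\begin{lemma}\label{lem:domination}
Let \(X\subset\D\) be a Borel set, and let \(s\ge0\) be superharmonic on
\(\D\) with \(s\ge1\) on \(X\). Then
\[
 \frac2\pi\int_X|g'|^2G(\cdot,a)\dA\le\norm g_*^2\,s(a)
 \qquad(g\in\BMOA,\ a\in\D).
\]
\end{lemma}

\begin{proof}
By inner regularity we may take \(X\) compact. The left side is then a
continuous function of \(a\in\overline\D\). It vanishes on \(\T\), is
harmonic off \(X\), and is at most \(\norm g_*^2\) by \eqref{eq:LP}. Apply
the maximum principle on \(\D\setminus X\).
\end{proof}

The next lemma is a local form of the reverse Carleson principle of
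\cite{Luecking}.

\begin{lemma}\label{lem:local}
Given \(R,c,\eta>0\), there is \(L\) such that
\[
 \int_{D(w,R)}|f'|^2\dA
 \le L\int_F|f'|^2\dA+\eta\int_{D(w,R+1)}|f'|^2\dA
\]
whenever \(f\) is analytic on \(\D\), \(w\in\D\), and \(F\subset D(w,R)\) is
measurable with \(\lambda(F)\ge c\).
\end{lemma}

\begin{proof}
By M\"obius invariance, take \(w=0\). Suppose that the inequality fails for
\(L=j\), \(f=f_j\), \(F=F_j\), \(j=1,2,\dots\), and normalize the last
integral to be \(1\). A subsequence of \((f_j')\) converges uniformly on
\(D(0,R)\) to an analytic function \(g\), with
\(\int_{D(0,R)}|g|^2\dA\ge\eta\) and \(\int_{F_j}|g|^2\dA\to0\) along the
subsequence. This is impossible, since
\(\lambda\{z\in D(0,R):|g(z)|<\varepsilon\}<c/2\) for small
\(\varepsilon\).
\end{proof}

Call a measurable function \(\psi:\D\to[0,1]\) \emph{admissible} if it has
compact support, and put
\[
 V_\psi(w)=\int_\D G(z,w)\psi(z)\dl(z),\qquad
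 \beta_\psi=\sup_{a\in\D}\int_\D N_\varphi(z,a)\psi(z)\dl(z).
\]
The potential \(V_\psi\) is continuous on \(\overline\D\) and vanishes on
\(\T\). For a finitely supported probability measure \(\nu\) on \(\D\), we
write \(N_\varphi(z,\nu)=\int N_\varphi(z,a)\,d\nu(a)\), and similarly
\(G(z,\nu)\).

\begin{lemma}\label{lem:minimax}
Condition \textup{(iv)} of Theorem~\ref{thm:main} implies
\begin{equation}\label{eq:potential}
 \sup_\D V_\psi\le M(1+\beta_\psi)
 \qquad\text{for all admissible }\psi.
\end{equation}
Conversely, \eqref{eq:potential} implies \textup{(iv)} with \(M+1\) in
place of \(M\).
\end{lemma}

\begin{proof}
Fix \(w\) and \(r\), and consider
\[
 \Phi(\psi,\nu)=\int_{|z|<r}
 \bigl(G(z,w)-MN_\varphi(z,\nu)\bigr)\psi(z)\dl(z).
\]
Its maximum over \(0\le\psi\le1\) is the integral of the positive part,
which gives the first assertion. The function \(\Phi\) is affine in each
variable and continuous in \(\psi\) on a weak-\(*\) compact convex subset
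of \(L^\infty\). The minimax theorem \cite{Fan} therefore gives
\(\inf_\nu\max_\psi\Phi=\max_\psi\inf_\nu\Phi\). Under
\eqref{eq:potential} the right side is at most \(M\). Hence some \(\nu\),
which we may take to have rational weights, satisfies
\(\max_\psi\Phi<M+1\).
\end{proof}

\section{Test functions and left inverses}\label{sec:constructions}

\subsection{Test functions for a large escape index}

Let \(\tau\) be a finite partition of \(\T\) into dyadic arcs. We use the
functions
\begin{equation}\label{eq:block}
 f=\sum_{J\in\tau}\varepsilon_Jh_J,\qquad
 h_J(z)=\frac{|J|^2}{(1-\overline{z_J}z)^2},\qquad\varepsilon_J=\pm1.
\end{equation}

\begin{lemma}\label{lem:block}
Let \(f\) be as in \eqref{eq:block}, \(t\ge0\) and \(b\in\D\). Put
\[
 X_t=\D\setminus\bigcup_{J\in\tau}D(z_J,t),\qquad
 \Theta=\min_{J\in\tau}\frac{|1-\overline{z_J}b|}{\delta(b)}\ge\frac12.
\]
Then
\[
 \int_{X_t}|f'|^2G(\cdot,b)\dA\lesssim e^{-t/2}\Theta^{-1/2}.
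\]
In particular, \(\norm f_*\lesssim1\).
\end{lemma}

\begin{proof}
Write \(\rho_J(z)=|1-\overline{z_J}z|\ge|J|\). By \eqref{eq:kernel},
\(\sum_J\delta(z)|J|\rho_J(z)^{-2}\lesssim\int_\T P_z\dm=1\). On \(X_t\),
each term of this sum is at most \([z,z_J]\le4e^{-t}\). Since
\(|f'|\le2\sum_J|J|^2\rho_J^{-3}\), the Cauchy--Schwarz inequality gives,
on \(X_t\),
\begin{equation}\label{eq:pointwise}
 \delta^2|f'|^2\lesssim\sum_J\frac{\delta|J|^3}{\rho_J^4}
 \lesssim e^{-t/2}\sum_Jk_J,\qquad
 k_J:=\frac{\delta^{1/2}|J|^{5/2}}{\rho_J^3}.
\end{equation}
We claim that
\begin{equation}\label{eq:one-term}
 \int_\D k_J\,G(\cdot,b)\dl
 \lesssim\frac{\delta(b)^{1/2}|J|}{\rho_J(b)^{3/2}}.
\end{equation}
On \(D(b,1)\) we have \(k_J\asymp k_J(b)\), and \(k_J(b)\) is at most the
right side of \eqref{eq:one-term}. The rest of the integral is at most a
constant times
\begin{equation}\label{eq:two-point}
 \delta(b)|J|^{5/2}\int_\D
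 \frac{\delta(z)^{-1/2}\dA(z)}{\rho_J(z)^3|1-\overline bz|^2}.
\end{equation}
Since \(\rho_J(b)\le\rho_J(z)+|1-\overline bz|\), at each \(z\) one of the
last two terms is at least \(\rho_J(b)/2\). Split the integral accordingly
and use
\[
 \int_\D\frac{\delta(z)^{-1/2}}{|1-\overline wz|^{q}}\dA(z)
 \lesssim\delta(w)^{3/2-q}\qquad(q=2,3);
\]
see \cite[Theorem~1.7]{HKZ}. This bounds \eqref{eq:two-point} by a constant
times
\[
 \frac{\delta(b)|J|}{\rho_J(b)^2}
 +\frac{\delta(b)^{1/2}|J|^{5/2}}{\rho_J(b)^3}.
\]
As \(\delta(b)\le2\rho_J(b)\) and \(|J|\le\rho_J(b)\), the claim follows.

Finally, \(\rho_J(b)\gtrsim\Theta\delta(b)+|\zeta-b|\) for \(\zeta\in J\).
Hence
\[
 \sum_J\frac{\delta(b)^{1/2}|J|}{\rho_J(b)^{3/2}}
 \lesssim\int_\T
 \frac{\delta(b)^{1/2}\dm(\zeta)}{(\Theta\delta(b)+|\zeta-b|)^{3/2}}
 \lesssim\Theta^{-1/2}.
\]
Combine this with \eqref{eq:pointwise} and \eqref{eq:one-term}.
\end{proof}

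We attach one function \eqref{eq:block} to each step of the iteration
\eqref{eq:step}. All of them contribute to the oscillation at the origin.
After composition with \(\varphi\), however, each base point detects only a
few.

\begin{proposition}\label{prop:test}
Suppose that \(\norm{f\circ\varphi}_*\ge c\norm f_*\) for all polynomials
\(f\). Then \(c\lesssim(n+1)^{-1/2}\) for every integer \(n\) with
\(0\le n<n(\varphi)\).
\end{proposition}

\begin{proof}
Since \(\norm f_*\le\norm f_\infty\), the hypothesis extends to the disk
algebra. Choose an annulus \(E_0=\{r<|z|<1\}\) for which the sets
\(E_k=\mathcal S_\varphi^{\,k}E_0\) satisfy \(E_n\ne\D\), and take
\(w\notin E_n\). Replacing \(\varphi\) by \(\sigma_w\circ\varphi\) and
\(E_k\) by \(\sigma_w(E_k)\) preserves both the hypothesis and the relation
\(E_{k+1}=\mathcal S_\varphi E_k\). We may thus assume that
\(0\notin E_n\) and that \(\D\setminus E_0\) is compact.

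\smallskip\noindent
\textit{Step 1: levels and hitting probabilities.}
If \(z\in E_k\) and \(j\ge0\) is an integer, then \(D(z,j)\subset E_{k+j}\).
Therefore \(\ell(z)=\min\{k:z\in E_k\}\) is finite, and
\begin{equation}\label{eq:lipschitz}
 |\ell(z)-\ell(z')|\le d(z,z')+1.
\end{equation}
Put \(U_k=\varphi^{-1}(E_k)\). By \eqref{eq:step},
\(\omega(\cdot,U_k)\le1/2\) outside \(U_{k+1}\). A Brownian path starting
outside the open set \(U_{k+1}\) is still outside it at its hitting time,
and it cannot enter \(U_k\) earlier. The strong Markov property gives
\(\omega(a,U_k)\le\frac12\omega(a,U_{k+1})\) for \(a\notin U_{k+1}\). By
iteration,
\begin{equation}\label{eq:hitting}
 \omega(a,U_k)\le2^{k+1-\ell(\varphi(a))}\qquad(a\in\D,\ k\ge0).
\end{equation}

\smallskip\noindent
\textit{Step 2: the test function.}
For \(0\le k\le n\), let \(\tau_k\) consist of the maximal dyadic arcs \(J\)
with \(z_J\in E_k\). All sufficiently short arcs have \(z_J\in E_k\), while
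\(z_\T\notin E_k\). So \(\tau_k\) is a finite partition of \(\T\) into arcs
with \(|J|\le1/2\). For such arcs,
\[
 A(h_J,0)=|J|^4\sum_{j\ge1}(j+1)^2(1-|J|)^{2j}\gtrsim|J|.
\]
Let \(f_k=\sum_{J\in\tau_k}\varepsilon_{k,J}h_J\) and
\(f=f_0+\dots+f_n\). Averaging over independent signs shows that they can
be chosen with
\begin{equation}\label{eq:large}
 \norm f_*^2\ge A(f,0)\ge\sum_{k=0}^n\sum_{J\in\tau_k}A(h_J,0)
 \gtrsim n+1.
\end{equation}

\smallskip\noindent
\textit{Step 3: decay after composition.}
Fix \(a\in\D\), and put \(b=\varphi(a)\) and \(s=|k-\ell(b)|\). We show that
\begin{equation}\label{eq:decay}
 A(f_k\circ\varphi,a)\lesssim e^{-s/4}.
\end{equation}

\smallskip\noindent
\emph{Case 1: \(k\le\ell(b)\).}
Let \(t=\lfloor s/2\rfloor\), and form \(X_t\) from \(\tau_k\). Then
\(\D\setminus X_t\subset E_{k+t}\), so \(U_{k+t}\) and
\(\varphi^{-1}(X_t)\) cover \(\D\). Use Lemma~\ref{lem:domination} on the
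first set and \eqref{eq:change} on the second. By \eqref{eq:hitting} and
Lemma~\ref{lem:block},
\[
 A(f_k\circ\varphi,a)
 \le\norm{f_k}_*^2\,\omega(a,U_{k+t})
 +\frac2\pi\int_{X_t}|f_k'|^2G(\cdot,b)\dA
 \lesssim2^{-s/2}+e^{-s/4}.
\]

\smallskip\noindent
\emph{Case 2: \(k>\ell(b)\).}
Let \(J\in\tau_k\). Every \(I\supsetneq J\) has \(\ell(z_I)>k\), and the
parent of \(J\) is such an arc with \(d(z_I,z_J)\lesssim1\). By
\eqref{eq:lipschitz}, it follows that \([z_I,b]\lesssim e^{-s}\) for all
\(I\supset J\), including \(I=J\). Put \(\rho=|1-\overline{z_J}b|\le2\), and
take the smallest \(I\supset J\) with \(|I|\ge\rho/2\). Then \(|I|\le\rho\),
and \(|1-\overline{z_I}b|\lesssim\rho\) by \eqref{eq:kernel}. Consequently
\[
 \delta(b)/\rho\lesssim[z_I,b]\lesssim e^{-s}.
\]
Thus \(\Theta\gtrsim e^s\) in Lemma~\ref{lem:block}, and
\(A(f_k\circ\varphi,a)\le A(f_k,b)\lesssim e^{-s/2}\).

\smallskip
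This proves \eqref{eq:decay}. By the triangle inequality,
\[
 A(f\circ\varphi,a)^{1/2}\lesssim\sum_{k=0}^ne^{-|k-\ell(b)|/8}\lesssim1
\]
for every \(a\). Comparison with \eqref{eq:large} finishes the proof.
\end{proof}

\subsection{Construction of a left inverse}

\begin{proposition}\label{prop:inverse}
Assume condition \textup{(iv)} of Theorem~\ref{thm:main}. Then there is a
linear map \(\Lambda_0:\BMOA\to\BMOA\) such that, for all \(f,g\in\BMOA\),
\[
 (\Lambda_0g)(0)=0,\qquad\norm{\Lambda_0g}_*\le C_M\norm g_*,\qquad
 \Lambda_0(f\circ\varphi)=f-f(0).
\]
\end{proposition}

\begin{proof}
In this proof, constants may depend on \(M\). By a \emph{form} we mean the
square of a seminorm on \(\BMOA\) that comes from a semi-inner product. We
shall construct forms that recover \(f'\) from \(f\circ\varphi\) on each
cell, up to a small error, and that satisfy a Carleson condition.

\smallskip\noindent
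\textit{Step 1: a base point for each cell.}
Choose \(R\ge R_0\) with \(\int_{D(0,R)}G(\cdot,0)\dl\ge2M\). Applying (iv)
with \(w=z_J\) and \(r\) close to \(1\), we find \(a_J\in\D\) such that
\[
 \int_{D(z_J,R)}N_\varphi(\cdot,a_J)\dl\ge1.
\]
Let \(F_J'\) be the part of \(D(z_J,R)\) on which
\(N_\varphi(\cdot,a_J)\ge1/(2\lambda(D(0,R)))\). It contributes at least
\(1/2\) to this integral. Since
\(\int_\D N_\varphi(\cdot,a_J)^2\dl\le\int_\D G(\cdot,0)^2\dl<\infty\), the
Cauchy--Schwarz inequality gives \(\lambda(F_J')\gtrsim1\).

\smallskip\noindent
\textit{Step 2: forms below a fixed arc.}
Fix an integer \(N\ge0\). Until the end of Step~3, consider only arcs of
length at least \(2^{-N}\). Given such an arc \(I_0\), apply (iv) with
\(w=z_{I_0}\) and \(r=1-2^{-N-1}\), and let \(\nu\) be the average of the
point masses at \(a_1,\dots,a_k\). By \eqref{eq:green-below},
\(G(\cdot,z_{I_0})\ge2c_1|J|/|I_0|\) on \(T_J\) for \(J\subset I_0\), where
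\(c_1>0\) is absolute. Call \(J\subset I_0\) \emph{good} if
\[
 F_J''=\{z\in T_J:MN_\varphi(z,\nu)\ge c_1|J|/|I_0|\}
\]
has at least half the \(\lambda\)-measure of \(T_J\), and \emph{bad}
otherwise. A bad cell contributes \(\gtrsim|J|/|I_0|\) to the integral in
(iv), so \(\sum_{J\text{ bad}}|J|\lesssim|I_0|\). Define
\[
 q_J^{I_0}(g)=
 \begin{cases}
 \displaystyle\frac{|I_0|}{|J|}\int_{\varphi^{-1}(T_J)}
 |g'|^2G(\cdot,\nu)\dA,&J\text{ good},\\[10pt]
 A(g,a_J),&J\text{ bad}.
 \end{cases}
\]
By \eqref{eq:change}, \(q_J^{I_0}(f\circ\varphi)\gtrsim\int_F|f'|^2\dA\),
where \(F=F_J''\) or \(F=F_J'\), respectively. For each \(\eta>0\),
Lemma~\ref{lem:local} therefore gives \(L=L(M,\eta)\) such that
\(q_J=q_J^{I_0}\) satisfies
\begin{equation}\label{eq:recover}
 \int_{T_J}|f'|^2\dA
 \le Lq_J(f\circ\varphi)+\eta\int_{D(z_J,R+1)}|f'|^2\dA.
\end{equation}

For the upper bound, define a function on \(\T\) by
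\[
 p_{I_0}=|I_0|\int P_{\varphi(a)}\,d\nu(a)+\sum_{J\text{ bad}}\chi_J.
\]
Then \(\int_\T p_{I_0}\dm\le C_1|I_0|\) with \(C_1=C_1(M)\). By
\eqref{eq:poisson}, Lemma~\ref{lem:domination} applies to
\(X=\varphi^{-1}(Q_I)\) and a constant multiple of the harmonic function
\(a\mapsto\int_IP_{\varphi(a)}\dm\). Using this for the good arcs and
\(A(g,a_J)\le\norm g_*^2\) for the bad ones, we obtain
\begin{equation}\label{eq:one-tree}
 \sum_{J\subset I}|J|\,q_J^{I_0}(g)
 \lesssim\norm g_*^2\int_Ip_{I_0}\dm\qquad(I\subset I_0).
\end{equation}

\smallskip\noindent
\textit{Step 3: a stopping time.}
We use the usual Calder\'on--Zygmund selection. Select \(\T\). Whenever
\(I_0\) has been selected, select also the maximal arcs \(I\subset I_0\)
with \(\int_Ip_{I_0}\dm>2C_1|I|\). These have total length at most
\(|I_0|/2\). Hence the selected arcs contained in any given arc \(I\) have
total length at most \(2|I|\).

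Set \(q_J=q_J^{I_0}\), where \(I_0\) is the smallest selected arc containing
\(J\). We claim that
\begin{equation}\label{eq:carleson}
 \sum_{J\subset I}|J|\,q_J(g)\lesssim|I|\norm g_*^2
 \qquad\text{for all }I.
\end{equation}
Let \(I_0\) be the smallest selected arc containing \(I\). Then
\(\int_Ip_{I_0}\dm\le2C_1|I|\), so \eqref{eq:one-tree} controls the terms
assigned to \(I_0\). Every other term is assigned to a selected arc
\(I_1\subsetneq I\). By \eqref{eq:one-tree}, the terms assigned to \(I_1\)
contribute \(\lesssim|I_1|\norm g_*^2\). Summing over \(I_1\) proves the
claim.

No constant depends on \(N\), and \(q_J(g)\lesssim\norm g_*^2\). Taking
limits as \(N\to\infty\) along a free ultrafilter, we obtain forms \(q_J\),
for all dyadic \(J\), that satisfy \eqref{eq:recover} and
\eqref{eq:carleson}.

\smallskip\noindent
\textit{Step 4: from forms to an operator.}
Let \(\mathcal H_J\) be the Hilbert space obtained from \(\BMOA\) with the
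seminorm \((Lq_J)^{1/2}\), and let \(\iota_J:\BMOA\to\mathcal H_J\) be the
canonical map. By \eqref{eq:recover},
\[
 \bigl(\iota_J(f\circ\varphi),\ \sqrt\eta\,f'|_{D(z_J,R+1)}\bigr)
 \longmapsto f'|_{T_J}
\]
is a well-defined linear contraction from a subspace of
\(\mathcal H_J\oplus L^2(D(z_J,R+1))\) into \(L^2(T_J)\). Extend it to a
contraction \(Y_J\) on the whole direct sum, and define a function \(Sg\)
on \(\D\) by \(Sg|_{T_J}=Y_J(\iota_Jg,0)\). Then
\[
 \int_{T_J}|Sg|^2\dA\le Lq_J(g),\qquad
 \int_{T_J}|S(f\circ\varphi)-f'|^2\dA\le\eta\int_{D(z_J,R+1)}|f'|^2\dA.
\]
Let \(\mathcal C\) be the space of measurable functions \(F\) on \(\D\) with
\[
 \norm F_{\mathcal C}^2
 =\sup_I\frac1{|I|}\sum_{J\subset I}|J|\int_{T_J}|F|^2\dA<\infty.
\]
This is a tent space in the sense of \cite{CMS}: the condition says that
\(|F|^2\delta\dA\) is a Carleson measure. From \eqref{eq:carleson}, and from
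\eqref{eq:green-below}, \eqref{eq:LP} and bounded overlap, we get
\begin{equation}\label{eq:S}
 \norm{Sg}_{\mathcal C}\lesssim\sqrt L\norm g_*,\qquad
 \norm{S(f\circ\varphi)-f'}_{\mathcal C}\lesssim\sqrt\eta\norm f_*,
\end{equation}
with implicit constants independent of \(\eta\).

To return to \(\BMOA\), we use the classical estimate
\[
 \int_\D|F||h'|G(\cdot,0)\dA\lesssim\norm F_{\mathcal C}\norm h_{H^1}.
\]
On \(|z|<1/2\) it follows from the Cauchy--Schwarz inequality. On the rest
of the disk, write \(h=h_1^2+h_2^2\) with
\(\norm{h_i}_{H^2}^2\le\norm h_{H^1}\), and apply Cauchy--Schwarz,
Carleson's embedding theorem and \eqref{eq:LP}. By Fefferman's theorem
there is thus a bounded linear map \(\Pi\) from \(\mathcal C\) to
\(\BMOA_0=\{f\in\BMOA:f(0)=0\}\) such that
\[
 \int_\T(\Pi F)\overline h\dm=\frac2\pi\int_\D F\,\overline{h'}\,G(\cdot,0)\dA
\]
for all polynomials \(h\). Polarizing \eqref{eq:LP} gives
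\(\Pi f'=f-f(0)\).

By \eqref{eq:S}, we can fix \(\eta=\eta(M)\) so small that the operator
\(T=\Pi SC_\varphi\) on \(\BMOA_0\) satisfies
\(\norm{T-\mathrm{Id}}\le1/2\). Since \(S\) annihilates constants,
\(\Lambda_0=T^{-1}\Pi S\) has the required properties.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main-proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If (i) holds, the injective operator \(C_\varphi\) is bounded below.
Applying this to \(f-f(\varphi(0))\) gives \(\kappa(\varphi)>0\), and hence
(ii). Proposition~\ref{prop:test} gives (ii)\(\Rightarrow\)(iii). With
\(n=n(\varphi)-1\), it also gives the upper bound in
\eqref{eq:quantitative}.

To prove (iii)\(\Rightarrow\)(iv), we verify \eqref{eq:potential}. Let
\(n=n(\varphi)\), let \(\psi\) be admissible, and write \(V=V_\psi\),
\(\beta=\beta_\psi\) and \(v=\max V\). We may assume \(v>0\). Choose an
annulus \(E_0=\{r<|z|<1\}\) on which \(V\le v/2\), and put
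\[
 E_k=\mathcal S_\varphi^{\,k}E_0,\qquad x_k=\inf_{E_k}(v-V).
\]
Then \(x_0\ge v/2\), and \(x_n=0\) because \(E_n=\D\). We estimate the loss
in each of the two operations in \eqref{eq:step}.

The function \(h(a)=\int_\D H_\varphi(z,a)\psi(z)\dl(z)\) is harmonic and
satisfies
\[
 0\le h\le V\circ\varphi\le h+\beta.
\]
Thus \(v-h\) is nonnegative and harmonic, and it is at least \(x_k\) on
\(\varphi^{-1}(E_k)\). It therefore majorizes
\(x_k\,\omega(\cdot,\varphi^{-1}(E_k))\). It follows that
\begin{equation}\label{eq:first-loss}
 v-V(w)\ge\frac{x_k}2-\beta\qquad(w\in\widehat{E_k}).
\end{equation}

For such a point \(w\), write \(V=V_1+V_2\), where \(V_1\) is the potential
of \(\psi\chi_{D(w,2)}\). Then \(0\le V_1\le C_0\) with \(C_0\) absolute,
and \(v-V_2\) is nonnegative and harmonic on \(D(w,2)\). By Harnack's
inequality, there is an absolute \(c_0\in(0,1)\) such that
\[
 v-V(z)\ge c_0\bigl(v-V_2(w)\bigr)-C_0\ge c_0\bigl(v-V(w)\bigr)-C_0
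 \qquad(z\in D(w,1)).
\]
Together with \eqref{eq:first-loss}, this yields
\[
 x_k\le\frac2{c_0}\,(x_{k+1}+\beta+C_0).
\]
Starting from \(x_n=0\), we obtain \(v\le2x_0\le C^n(1+\beta)\) with \(C\)
absolute. By Lemma~\ref{lem:minimax}, (iv) holds with \(M=C^n+1\).

If (iv) holds, take \(\Lambda_0\) from Proposition~\ref{prop:inverse} and
set
\[
 \Lambda g=\Lambda_0g-(\Lambda_0g)(\varphi(0))+g(0).
\]
This operator is bounded and \(\Lambda(f\circ\varphi)=f\), which is (v).
Moreover \(\kappa(\varphi)\ge1/C_M\). Since \(M\) can be taken to depend
only on \(n(\varphi)\), the lower bound in \eqref{eq:quantitative} follows.
Finally, a left invertible operator has closed range, so (v) implies (i).
\end{proof}

\section{Proof of Theorem~\ref{thm:geometric}}\label{sec:geometric-proof}

Put \(\Omega=\varphi(\D)\), \(K_J=K\cap\overline{T_J}\) and
\(\gamma_J=\capa K_J\lesssim1\). We recall some classical potential theory;
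see \cite{Doob}. The equilibrium measure \(\mu_J\) is carried by \(K_J\) and
has mass \(\gamma_J\). Its potential \(W_J=\int G(\cdot,x)\,d\mu_J(x)\) is
at most \(1\), and equals \(1\) on \(K_J\) outside a polar set. For
\(b\in\Omega\), let \(\omega_b\) be the harmonic measure of \(\Omega\) at
\(b\), restricted to \(K\). The function
\begin{equation}\label{eq:green-domain}
 u_b(z)=G(z,b)-\int_KG(z,x)\,d\omega_b(x)
\end{equation}
is nonnegative on \(\D\), equals the Green function of \(\Omega\) on
\(\Omega\), and vanishes on \(K\) outside a polar set. Neither \(\mu_J\) nor
\(\omega_b\) charges polar sets. Finally,
\(N_\varphi(\cdot,a)\le u_{\varphi(a)}\) by the Lindel\"of principle. If
\(\varphi\) is a covering map, equality holds almost everywhere, by
Myrberg's formula for the Green function.

\begin{lemma}\label{lem:killing}
For every \(b\in\Omega\),
\[
 \sum_J\gamma_J\int_{T_J}u_b\dl\lesssim1.
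\]
\end{lemma}

\begin{proof}
Let \(\Delta_J=D(z_J,R_0+1)\). Boundedly many of these discs contain \(b\),
and each corresponding term is \(\lesssim1\). If \(b\notin\Delta_J\), then
\[
 h=u_b+\int_{\Delta_J}G(\cdot,x)\,d\omega_b(x)
\]
is nonnegative and harmonic on \(\Delta_J\). Since \(u_b=0\) almost
everywhere with respect to \(\mu_J\), Harnack's inequality and Fubini's
theorem give
\[
 \gamma_J\sup_{T_J}u_b\lesssim\int h\,d\mu_J
 =\int_{\Delta_J}W_J\,d\omega_b\le\omega_b(\Delta_J).
\]
Now sum over \(J\), using bounded overlap.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:geometric}]
(i) By Theorem~\ref{thm:main} and Lemma~\ref{lem:minimax},
\eqref{eq:potential} holds. For a small absolute \(c>0\), the function
\(\psi=c\sum_{|J|\ge2^{-N}}\gamma_J\chi_{T_J}\) is admissible, and
\(\beta_\psi\lesssim1\) by Lemma~\ref{lem:killing}. By
\eqref{eq:green-below},
\[
 \frac1{|I|}\sum_{J\subset I,\ |J|\ge2^{-N}}\gamma_J|J|
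 \lesssim V_\psi(z_I)\lesssim M.
\]
Let \(N\to\infty\).

\smallskip
(ii) The invariant form of the Carleson condition
\cite[Lemma~VI.3.3]{Garnett} gives
\begin{equation}\label{eq:invariant}
 \Gamma(K)\asymp\sup_{z\in\D}\sum_J\gamma_J[z,z_J].
\end{equation}
Since \(W_J\le1\), and \(W_J(z)\lesssim\gamma_J[z,z_J]\) outside
\(D(z_J,R_0+1)\), the superharmonic function \(W=\sum_JW_J\) satisfies
\(W\lesssim1+\Gamma(K)\).

Let \(\mathcal Mu(x)\) be the mean of \(u\) over \(\partial D(x,R_1)\) with
respect to harmonic measure at \(x\). Choose the absolute constant \(R_1\)
so large that \(W_J\le1/2\) on \(\partial D(x,R_1)\) whenever \(x\in K_J\).
Each \(W_J\) is superharmonic, so there is a polar set \(Z\subset K\) with
\begin{equation}\label{eq:barrier}
 W-\mathcal MW\ge\tfrac12\qquad\text{on }K\setminus Z.
\end{equation}
Let \(\psi\) be admissible, \(V=V_\psi\) and \(\beta=\beta_\psi\). Then
\[
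 V-\mathcal MV\le C_2:=\int_{D(0,R_1)}G(\cdot,0)\dl.
\]
Put
\[
 Y=V-2(C_2+\beta+1)W,\qquad y=\sup_{\D\setminus Z}Y_+<\infty.
\]
On \(K\setminus Z\), \eqref{eq:barrier} gives
\(Y\le\mathcal MY-\beta-1\le y-\beta-1\). For \(b\in\Omega\),
\eqref{eq:green-domain} and the covering hypothesis give
\[
 V(b)\le\beta+\int_KV\,d\omega_b,\qquad W(b)\ge\int_KW\,d\omega_b.
\]
Hence \(Y(b)\le\beta+(y-\beta-1)_+\). Altogether
\(y\le\max\{\beta,y-1\}\), so \(y\le\beta\). We conclude that
\begin{equation}\label{eq:covering-bound}
 V_\psi\lesssim(1+\Gamma(K))(1+\beta_\psi)
\end{equation}
off \(Z\), and then everywhere by continuity. By Lemma~\ref{lem:minimax}
and Theorem~\ref{thm:main}, \(C_\varphi\) has closed range.

\smallskip
(iii) Let \(\mathcal J=\{J:K_J\ne\emptyset\}\). The complement of
\(\Omega\) in the Riemann sphere is connected. Hence each \(x\in K\) is
joined to \(\partial D(x,1)\) by a continuum in
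\(K\cap\overline{D(x,1)}\), and such a continuum has capacity
\(\gtrsim1\). By subadditivity of capacity, for each \(J\in\mathcal J\)
there is \(J'\) with \(d(z_J,z_{J'})\lesssim1\) and
\(\gamma_{J'}\gtrsim1\). Therefore
\[
 \sum_J\gamma_J[z,z_J]\asymp\sum_{J\in\mathcal J}[z,z_J]\qquad(z\in\D).
\]
By Carleson's theorem, a sequence \((x_i)\) is interpolating exactly when
it is separated and \(\sup_z\sum_i[z,x_i]<\infty\). So if
\(\Gamma(K)<\infty\), then \((z_J)_{J\in\mathcal J}\) is interpolating by
\eqref{eq:invariant}, and \(K\) lies within distance \(R_0\) of it.
Conversely, suppose that \(K\) lies within a bounded distance of an
interpolating sequence \((x_i)\). Since the \(z_J\) are separated,
\(\sum_{J\in\mathcal J}[z,z_J]\le C\sum_i[z,x_i]\) with \(C\) independent of
\(z\), and thus \(\Gamma(K)<\infty\). Now apply (i) and (ii).
\end{proof}

For the examples, let
\[
 K^{(k)}=\bigcup_{j=1}^k\{r\zeta:\ \zeta^{2^j}=1,\ 1-2^{-j}\le r<1\},
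 \qquad1\le k\le\infty.
\]
Each \(\Omega_k=\D\setminus K^{(k)}\) is a starlike domain. Let
\(\varphi_k\) map \(\D\) conformally onto \(\Omega_k\), with
\(\varphi_k(0)=0\).

\begin{proof}[Proof of Corollary~\ref{cor:example}]
Take \(\varphi=\varphi_\infty\). For \(J\ne\T\), the radial sides of \(T_J\)
lie in \(K^{(\infty)}\), so \(\gamma_J\gtrsim1\). Thus \eqref{eq:packing}
fails, and \(C_\varphi\) does not have closed range on \(\BMOA\). Since
\(\int_{T_\T}G(\cdot,b)\dl\lesssim1\), Lemma~\ref{lem:killing} also gives
\begin{equation}\label{eq:lifetime}
 \int_\D u_b\dl\lesssim1\qquad(b\in\Omega_\infty).
\end{equation}
By \eqref{eq:LP} and \eqref{eq:change}, it follows that
\(\norm{f\circ\varphi}_{\Bl}\le\norm{f\circ\varphi}_*\lesssim\norm f_{\Bl}\).

It remains to prove the following, which we do uniformly in
\(1\le k\le\infty\):
\begin{equation}\label{eq:bloch-below}
 \norm f_{\Bl}\lesssim\norm{f\circ\varphi_k}_{\Bl}\qquad(f\in\Bl).
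\end{equation}
The interior of each \(T_J\) lies in \(\Omega_k\) and contains a disc
\(D(w_J,2\varepsilon)\), with \(\varepsilon>0\) absolute. If
\(z=\varphi_k(u)\in D(w_J,\varepsilon)\), the Schwarz lemma for
\(\varphi_k^{-1}\) on \(D(z,\varepsilon)\) gives
\(\delta(u)|\varphi_k'(u)|\gtrsim\delta(z)\). Hence
\(\delta|f'|\lesssim\norm{f\circ\varphi_k}_{\Bl}\) on
\(D(w_J,\varepsilon)\). The mean value inequality and
Lemma~\ref{lem:local} yield
\[
 \norm f_{\Bl}^2\lesssim\sup_J\int_{D(z_J,R_0+1)}|f'|^2\dA
 \lesssim L\norm{f\circ\varphi_k}_{\Bl}^2+\eta\norm f_{\Bl}^2.
\]
A small choice of \(\eta\) proves \eqref{eq:bloch-below}. This gives closed
range on \(\Bl\), and it gives \eqref{eq:mobius-test} because
\(\norm{\sigma_w}_{\Bl}=1\).
\end{proof}

\begin{proposition}\label{prop:sharp}
For \(1\le k<\infty\), one has \(n(\varphi_k)\asymp k\) and
\(\kappa(\varphi_k)\asymp k^{-1/2}\).
\end{proposition}

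\begin{proof}
Below an arc of length at most \(2^{-k}\), at most two closed cells of each
generation meet \(K^{(k)}\). Hence \(\Gamma(K^{(k)})\lesssim k\). For
nonconstant \(f\in\BMOA\), apply \eqref{eq:covering-bound} to
\(\psi=\chi_{\{|z|<r\}}\delta^2|f'|^2/\norm f_{\Bl}^2\) and let \(r\to1\).
With \eqref{eq:bloch-below}, this gives
\[
 \norm f_*^2\lesssim k\bigl(\norm f_{\Bl}^2+\norm{f\circ\varphi_k}_*^2\bigr)
 \lesssim k\norm{f\circ\varphi_k}_*^2.
\]
Thus \(\kappa(\varphi_k)\gtrsim k^{-1/2}\). In view of
\eqref{eq:quantitative}, it suffices to show that \(n(\varphi_k)\gtrsim k\).

Let \(b\in\Omega_\infty\). The nonnegative function \(-\log[\cdot,b]\)
vanishes at \(b\), has Laplacian \(4\delta^{-2}\), and is at least
\(R-\log4\) on \(\partial D(b,R)\). By Green's formula and
\eqref{eq:lifetime}, its expected value when Brownian motion from \(b\)
exits \(\Omega_\infty\cap D(b,R)\) is \(\lesssim1\). So for a large absolute
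\(R\), this motion reaches \(\partial D(b,R)\) before leaving
\(\Omega_\infty\) with probability at most \(1/2\).

The domains \(\Omega_k\) and \(\Omega_\infty\) coincide inside
\(D(0,k\log2)\). Suppose that an open set \(E\) misses \(D(0,t)\), where
\(t\le k\log2\). By the preceding paragraph and conformal invariance,
\(\mathcal S_{\varphi_k}E\) misses \(D(0,t-R-2)\). Starting from an annulus
that misses \(D(0,k\log2)\), we obtain
\(n(\varphi_k)\ge k\log2/(R+2)\).
\end{proof}

\end{document}
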